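\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\aux}{\mathcal{A}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Does tri-bimaximal lepton mixing need \\ a vacuum alignment?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which horizontal symmetries can fix the lepton mixing matrix at tree level when no residual symmetries are assumed. We prove that the three lepton doublets must form an irreducible triplet, whatever the scalar sector. Up to Abelian factors, $A_4$ is therefore the unique smallest group for tri-bimaximal mixing. We then prove that $A_4$ and $S_4$ cannot give this pattern without a vacuum alignment, but that the group $T_7$ of order 21 can. In a renormalizable, non-supersymmetric $T_7$ model with one Higgs doublet and a large Abelian auxiliary symmetry, the mixing is tri-bimaximal for generic couplings and \emph{generic vacuum expectation values}. No smaller non-Abelian factor allows this. The construction extends to a dense set of mixing matrices, including realistic ones. For those without zeros or permutation symmetries, a finite subgroup of $SU(3)$ can do without alignment if and only if it is irreducible and of odd order.
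\end{abstract}

\section{Introduction}

The best-studied candidate for a mixing matrix dictated by symmetry is tri-bimaximal mixing (TBM)~\cite{HPS},
\be
\left( |U_{\alpha j}|^2 \right) = \begin{pmatrix}
2/3 & 1/3 & 0 \\ 1/6 & 1/3 & 1/2 \\ 1/6 & 1/3 & 1/2
\end{pmatrix}.
\label{TBM}
\ee
Exact TBM is excluded by the measured reactor angle~\cite{dayabay}, but it remains the standard test of what a horizontal symmetry can do. We use it in that role; our results also cover realistic matrices.

Lam argued that a horizontal group for TBM must contain $S_4$~\cite{lam1,lam2}. His premise was that the symmetries of the two mass matrices are remnants of the symmetry of the Lagrangian. Grimus, Lavoura and Ludl (GLL) refuted this premise with two models, based on $A_4$ and on $S_4$, in which some symmetries of the mass matrices do not extend to the Lagrangian~\cite{GLL}. They did not determine which groups are possible once the premise is dropped. Moreover, both models assume special vacuum expectation values (VEVs).

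Later work went in two directions. Under Lam's premise, Fonseca and Grimus classified all mixing matrices of Majorana neutrinos that a finite group can fix~\cite{FG}. Without it, King and Luhn described ``indirect'' models, in which the neutrino symmetries are accidental and stem from aligned VEVs~\cite{KL}. The existing $T_7$ models also rely on aligned VEVs~\cite{T7}. Alignment is the main difficulty in either approach, because cross couplings in the potential spoil it. The known remedies include supersymmetry~\cite{AF}, extra dimensions, and extensions of the group~\cite{BG,HS}.

In this paper we assume neither residual symmetries nor an alignment. In section~\ref{doublets} we show that no group smaller than $A_4$ gives TBM. In section~\ref{even} we show that Lam's Klein four-group, far from being necessary, \emph{prevents} TBM from holding for generic VEVs. In section~\ref{models} we construct models with groups of odd order in which the mixing does not depend on the VEVs. We conclude in section~\ref{concl}. Three proofs are completed in the appendices.

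\section{The representation of the lepton doublets}
\label{doublets}

\subsection{The assumptions}

We consider renormalizable models of the following kind.
\begin{itemize}
\item There are exactly three lepton doublets $D_L$, in a unitary representation $\rho$ of the horizontal group $\g$. All auxiliary symmetries are included in $\g$.
\item There may be any scalars and any heavy gauge-singlet or gauge-triplet fermions. The neutrinos are Majorana particles.
\item Every term allowed by $\g$ is present, with an independent coefficient. The group may be broken spontaneously or softly. The couplings of $D_L$ have dimension four and thus respect $\g$.
\item The mass matrices $M_\ell$ and $M_\nu$ are computed at tree level and at leading order in the ratio of the Fermi scale to the heavy masses, as in the seesaw formula. Both spectra are non-degenerate, and the charged leptons are massive.
\end{itemize}
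Let $\ell_\alpha$ and $u_j$ be the unit eigenvectors of
\be
H_\ell = M_\ell M_\ell^\dagger \quad \mbox{and} \quad H_\nu = M_\nu^\dagger M_\nu ,
\ee
with eigenvalues $\lambda_\alpha$, $\lambda_j$ and projectors $E_\alpha$, $N_j$. Then $U_{\alpha j} = \ell_\alpha^\dagger u_j$ and
\be
w_{\alpha j} \equiv |U_{\alpha j}|^2 = \tr (E_\alpha N_j).
\ee

A model \emph{predicts} a quantity if that quantity is constant on a non-empty open set of the parameters of the Lagrangian. It predicts the quantity \emph{without alignment} if it is constant on a non-empty open set of couplings and VEVs, regarded as independent variables. In the second definition, soft fermion masses which break $\g$ count as VEVs and are unconstrained too.

When we compare sizes of groups, we write $\g = G \times \aux$ with $\aux$ Abelian and refer to $G$. This is the usual convention, also followed in~\cite{GLL}.

\subsection{Reducible representations}

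Lam showed that TBM requires an irreducible triplet, provided the mixing comes from residual symmetries~\cite{lam1}. Low and Volkas excluded TBM for discrete family symmetries under which the Higgs field does not transform~\cite{LV}. Low found that Abelian symmetries with several Higgs fields can enforce $\theta_{13}=0$ but cannot fix the other two angles~\cite{low}. The following statement needs none of these restrictions.

\begin{theorem}
\label{th1}
Suppose that $\rho$ is reducible.
\begin{itemize}
\item[(a)] If all $w_{\alpha j}$ are predicted, then one row of $w$ is $(1,0,0)$ or $(1/2,1/2,0)$, up to ordering. In particular, TBM is not predicted.
\item[(b)] If $w$ has no zero entry and no row $(1/3,1/3,1/3)$, then at most one $w_{\alpha j}$ is predicted. If $\rho$ is a sum of three singlets, then none is.
\end{itemize}
\end{theorem}

A reducible $\rho$ leaves invariant the span of some unit vector $p$. Define
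\be
P = p p^\dagger, \quad Q = 1 - P, \quad Z = Q + s P \quad (s>0).
\ee
Since $Z$ commutes with $\rho$, the substitution $D_L \to Z D_L$ in the Yukawa terms turns allowed couplings into allowed couplings. It does not affect the scalar potential.\footnote{In a supersymmetric model the vacuum is unaffected as long as the sleptons have no VEVs. The substitution is equivalent to a change of the kinetic term. For the effect of non-canonical kinetic terms on flavour predictions see~\cite{kahler}.} Hence the model contains the curve
\be
H_\ell(s) = Z H_\ell Z, \quad M_\nu(s) = Z^T M_\nu Z .
\label{curve}
\ee
For real $s$, the matrices $H_\ell(s)$ and $H_\nu(s)$ are Hermitian polynomials in $s$. By Rellich's theorem~\cite{kato}, their eigenvalues and projectors can be continued analytically along the real axis. After division by a power of $s$, the same applies at $1/s=0$. A predicted $w_{\alpha j}$ is constant near $s=1$. It is therefore constant for all $s>0$ and in the limits $s \to 0$ and $s \to \infty$. First-order perturbation theory also gives
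\be
s \frac{d\lambda_\alpha}{ds} = 2 \lambda_\alpha \, \tr(P E_\alpha), \quad
s \frac{d\lambda_j}{ds} = 4 \lambda_j \, \tr(P N_j).
\label{HF}
\ee

Choose a basis with $p = (1,0,0)^T$ and write
\be
M_\nu(s) = \begin{pmatrix} s^2 a & s\, b^T \\ s\, b & C \end{pmatrix},
\label{block}
\ee
where $C$ is a $2 \times 2$ matrix. For $s \to \infty$, $H_\ell(s)/s^2$ tends to a positive multiple of $P$, so one $E_\alpha$ tends to $P$. The corresponding row of $w$ consists of the limits of $\tr(P N_j)$.

If $a \neq 0$, or if $a = 0$ and $b = 0$, then one $N_j$ tends to $P$, and the row is $(1,0,0)$. If $a=0$ and $b \neq 0$, then two eigenvalues grow like $|b|^2 s^2$, and equation~(\ref{HF}) gives the row $(1/2,1/2,0)$. This proves part~(a). Part~(b) is proved in Appendix~A.

The observed mixing matrix satisfies the hypotheses of part~(b). Thus, predicting any two of its moduli already requires an irreducible triplet. One modulus can be fixed with dihedral groups~\cite{BHL}, so ``two'' cannot be replaced by ``one''.

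\subsection{The smallest group}
\label{small}

If $\rho$ is irreducible, then $\aux$ acts on $D_L$ by phases and $G$ has a three-dimensional irreducible representation (irrep). The order of a finite such $G$ is a multiple of 3 and exceeds 9. Groups of order 15 are cyclic. Groups of order 18 have an Abelian subgroup of index 2, and hence no irrep of dimension above 2. Up to order 21, this leaves only $A_4$, of order 12, and $T_7 = Z_7 \rtimes Z_3$, of order 21. Models of TBM with $A_4$ are known~\cite{HKV,AF}. We conclude that
\begin{quote}
{\em $A_4$ is the unique smallest horizontal group which can predict TBM.}
\end{quote}

\section{Groups which need an alignment}
\label{even}

Let $\mathrm{Aut}(w)$ be the group of pairs of a row permutation and a column permutation which together leave $w$ unchanged. For TBM this is the $Z_2$ exchanging the rows $\mu$ and $\tau$. For a generic $w$ it is trivial.

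\begin{theorem}
\label{th2}
Suppose that a model predicts $w$ without alignment, and that $w$ has at most one zero entry. Let $K \subset \g$ be a finite product of $Z_2$ groups, and let $K_0 \subset K$ consist of the elements which act on $D_L$ as multiples of the unit matrix. Then $K/K_0$ is isomorphic to a subgroup of $\mathrm{Aut}(w)$.
\end{theorem}

To prove this, we fix the couplings and collect the real components of all VEVs in a vector $v \in \mathbb{R}^n$. The matrices $H_\ell(v)$ and $H_\nu(v)$ are obtained by multiplying and inverting matrices that are affine in $v$, so they are rational functions of $v$. They are also covariant: $H_{\ell,\nu}(gv) = \rho(g) H_{\ell,\nu}(v) \rho(g)^\dagger$.

Any rational expression which is symmetric in the eigenvalues of each matrix is again rational in $v$. One example is
\be
\prod_{\pi,\pi'} \sum_{\alpha,j} \left[ \tr \left( E_{\pi(\alpha)} N_{\pi'(j)} \right) - w_{\alpha j} \right]^2 ,
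\ee
where $\pi$ and $\pi'$ run over all permutations and $w$ is the predicted matrix. This function vanishes on an open set, and hence identically. Thus the mixing is $w$, up to permutations, for all generic $v$. A second example is
\be
f(v) = \Big( \sum_\alpha E_\alpha \otimes E_\alpha , \ \sum_j N_j \otimes N_j \Big).
\ee
Its value determines the two unordered sets of projectors. It lies in the compact set $Y$ of such pairs whose overlaps are given by $w$, up to permutations.

We now use a real version of the ``going-down'' argument for rational maps~\cite{RY}. Choose coordinates $v_1, \ldots, v_n$ on which $K$ acts by sign changes. Write each non-zero real component of $f$ as $v_n^m F_1/F_2$, with polynomials $F_1$, $F_2$ not divisible by $v_n$. Since $f$ is bounded, $m \geq 0$. Therefore $f$ restricts to a rational function on the hyperplane $v_n = 0$. The restriction is covariant under $K$ and takes values in $Y$, because $Y$ is closed. After $n$ such steps we reach a point of $Y$ which is fixed by $K$.

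At that point, each $\rho(k)$ with $k \in K$ permutes the $E_\alpha$ and the $N_j$ and preserves their overlaps. This defines a homomorphism $K \to \mathrm{Aut}(w)$. An element of its kernel is diagonal in both bases, with entries $d_\alpha$ and $d'_j$ such that $d_\alpha U_{\alpha j} = U_{\alpha j} d'_j$. Since $U$ has at most one zero, all these entries are equal. The kernel is therefore $K_0$, and the theorem follows.

The triplets of $A_4$, $S_4$ and $A_5$ represent a Klein four-group faithfully and without non-trivial multiples of the unit matrix. That group does not fit into $Z_2$. Hence
\begin{quote}
{\em No model based on $A_4$, $S_4$ or $A_5$ predicts TBM without alignment.}
\end{quote}
The same holds for any group which contains Lam's Klein four-group as a subgroup. In particular, no choice of additional fields or Abelian factors removes the need for special VEVs in the two models of~\cite{GLL}. By section~\ref{small}, the first group left is $T_7$.

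\section{Models without alignment}
\label{models}

Let $\omega = e^{2\pi i/3}$. We call a unitary matrix \emph{rational} if each column is proportional to a vector with entries in $\mathbb{Q}(\omega)$. TBM is rational. Rational matrices are dense in $U(3)$, because they include the Cayley transforms of all anti-Hermitian matrices over $\mathbb{Q}(\omega)$.

\begin{theorem}
\label{th3}
Let $G$ be a finite irreducible subgroup of $SU(3)$ of odd order, and let $U$ be rational. There is a renormalizable, non-supersymmetric model with group $G \times \aux$ and one Higgs doublet whose mixing matrix is $U$, up to rephasing and ordering, for all couplings and VEVs outside a proper algebraic subset. The lepton masses and Majorana phases are free parameters.
\end{theorem}

We give the model for $G = T_7$ and TBM explicitly. The general case is treated in Appendix~C.

\subsection{Six vectors for TBM}

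Let $B$ be the cyclic permutation matrix and $A = \diag(\eta,\eta^2,\eta^4)$, with $\eta = e^{2\pi i/7}$. Let $W$ be the triplet of $T_7$ generated by $A$ and $B$, and $V$ the triplet in which the same generators act as $A^2$ and $B$. The two are equivalent, but it is convenient to distinguish them. We put $D_L$ in $V$ and introduce a complex gauge-singlet scalar $\chi$ in $W$. Its VEV, also denoted by $\chi$, is $(x_0,x_1,x_2)^T$.

We need two matrices,
\be
\Phi = \diag(x_0,x_1,x_2): W \to V, \quad \Omega = \diag(1,\omega,\omega^2): V \to V .
\ee
Each arises from a Yukawa coupling with a \emph{single} coefficient. Indeed, the only invariant of $V^* \otimes W \otimes W$ is $\sum_k \bar f'_k \chi_k f_k$, since $2q = q' + q''$ modulo 7, with $q,q',q'' \in \{1,2,4\}$, forces $q = q' = q''$. The bilinears $\bar f' \Omega^{n} f$ are the three one-dimensional irreps in $V^* \otimes V$. Each couples in exactly one way to a scalar in the conjugate irrep.

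We assume only that
\be
x_0 x_1 x_2 \neq 0, \quad r \equiv \sum_k \omega^{-k} |x_k|^2 \neq 0 .
\label{generic}
\ee
The second condition says that the $|x_k|$ are not all equal. Define
\be
\xi = (\Phi^\dagger)^{-1} \chi = \left( x_k / x_k^* \right), \quad \zeta = \Phi \chi = \left( x_k^2 \right).
\label{xizeta}
\ee
The entries of $\xi$ are pure phases. Therefore the vectors
\be
\ell_n = \Omega^n \xi / \sqrt{3} \quad (n=0,1,2)
\label{ell}
\ee
are orthonormal for every $\chi$. They will describe $e$, $\mu$ and $\tau$. Since $\xi_k^* \zeta_k = |x_k|^2$, we have
\be
\sqrt{3}\, \zeta = (\chi^\dagger \chi)\, \ell_0 + r\, \ell_1 + r^* \ell_2 .
\label{zeta}
\ee
The last two coefficients have equal moduli. This is the source of TBM.

We use projective language: \emph{points} and \emph{lines} are subspaces of dimension one and two, $\vee$ is the sum, and $\wedge$ is the intersection. Set $t = r^*/r$ and $e_n = t^n \ell_n$. As $|t|=1$, the $e_n$ are the charged-lepton basis with other phases. Let $(y_0,y_1,y_2)$ be coordinates in this basis. By equation~(\ref{zeta}),
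\begin{align}
\Pi \equiv \xi \vee \zeta &= \ell_0 \vee (\ell_1 + t \ell_2) = \{ y_1 = y_2 \}, \\
\Omega^2 \Pi &= \ell_2 \vee (\ell_0 + t \ell_1) = \{ y_0 = y_1 \}.
\end{align}
The orthogonal complements of $\xi$ and $\zeta$ are $\Phi \chi^\perp$ and $(\Phi^\dagger)^{-1} \chi^\perp$. Consequently,
\begin{align}
u_3 &\equiv \Phi \chi^\perp \wedge (\Phi^\dagger)^{-1} \chi^\perp = \Pi^\perp && \propto (0,-1,1), \label{u3} \\
u_2 &\equiv \Pi \wedge \Omega^2 \Pi && \propto (1,1,1), \label{u2} \\
u_1 &\equiv \Pi \wedge \left( u_3 \vee \Omega^2 u_3 \right) = \Pi \wedge u_2^\perp && \propto (2,-1,-1). \label{u1}
\end{align}
These are the columns of TBM. All six vectors move when $\chi$ is varied, but the moduli of their overlaps do not.

\subsection{Networks of heavy fermions}
\label{networks}

We next show that heavy fermions can carry out these operations. Chains of vector-like fermions are familiar from Froggatt--Nielsen models~\cite{FN}, and cross products of unaligned VEVs have recently been used to generate mass hierarchies~\cite{geom}. Here we need the directions to be exactly independent of the couplings.

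A \emph{network} is a set of left- and right-handed $SU(2)$-singlet multiplets of equal hypercharge, with mass terms $\bar F_L \mathcal{M} F_R$. One right-handed triplet $f$ is its \emph{port}. We say that the network \emph{represents} a subspace $S$ if $\mathcal{M}$ is surjective and the port component maps $\ker \mathcal{M}$ bijectively onto $S$. All left-handed fields are then massive, and $\dim S$ right-handed modes remain massless.

Each left-handed multiplet contributes one linear equation to $\mathcal{M} F_R = 0$. We build networks by the steps in table~\ref{steps}, each of which adds one left-handed multiplet. In the table, $y$ is a Yukawa coupling of $\chi$. Every coefficient $c$, $c'$, $c_i$ is a Yukawa coupling times the VEV of a \emph{private} scalar $\sigma$, which is used in that coupling only. The scalar $\sigma$ is a trivial singlet of $G$, except in a term containing $\Omega$ or $\Omega^2$, where it is the matching non-trivial singlet.

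\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
step & equation & new port & subspace \\
\hline \hline
point & $y \chi z + c f' = 0$ & $f'$ & $\mathbb{C}\chi$ \\
line & $y \chi^\dagger f' = 0$ & $f'$ & $\chi^\perp$ \\
$\Omega^n$ & $c\, \Omega^n f + c' f' = 0$ & $f'$ & $\Omega^n S$ \\
$\Phi$ & $y \Phi f + c f' = 0$ & $f'$ & $\Phi S$ \\
$(\Phi^\dagger)^{-1}$ & $c f + y \Phi^\dagger f' = 0$ & $f'$ & $(\Phi^\dagger)^{-1} S$ \\
join & $c_1 f_1 + c_2 f_2 + c' f' = 0$ & $f'$ & $S_1 \vee S_2$ \\
meet & $c_1 f_1 + c_2 f_2 = 0$ & $f_1$ & $S_1 \wedge S_2$ \\
\hline
\end{tabular}
\end{center}
\caption{Steps for building a network. The triplet $f'$ and the singlet $z$ are new right-handed fields. The fields $f$, $f_1$, $f_2$ are the ports of separate networks representing $S$, $S_1$, $S_2$. Joins are applied to distinct points and meets to distinct lines.
\label{steps}}
\end{table}

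The last column follows by induction. The first two steps are immediate. In the next four, the new equation determines $f'$ uniquely, so $\mathcal{M}$ stays surjective. The port map stays injective; for a join this uses $S_1 \wedge S_2 = 0$. In a meet, the new equation is surjective on the old kernels because $S_1 \vee S_2$ is the whole space, and its solutions correspond to the vectors of $S_1 \wedge S_2$. \emph{The non-zero coefficients only rescale vectors, so they never change the subspace.}

Whenever a subspace is needed twice, we use two separate copies of its network. After every step which involves $\chi$ we insert the trivial step $\Omega^0$; its purpose is explained in Appendix~B. The graph of multiplets and couplings is then a tree.

\subsection{A model based on $T_7$}
\label{T7model}

\paragraph{Charged leptons.} We take three networks with the hypercharge of $e_R$, representing the points~(\ref{ell}), with ports $f_\alpha$. One more equation,
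\be
c E + c_e f_e + c_\mu f_\mu + c_\tau f_\tau = 0 ,
\label{final}
\ee
connects them to a new right-handed triplet $E$. The only coupling to the Higgs doublet $\phi$ is $y_\ell \bar D_L \phi E$.

The kernel of $\mathcal{M}$ is spanned by three modes. The mode $\alpha$ has components only in the network $\alpha$ and in $E$, where it is proportional to $\ell_\alpha$. As the $\ell_\alpha$ are orthogonal, so are the modes. After normalizing them we obtain
\be
H_\ell = \left| y_\ell \langle \phi^0 \rangle \right|^2 \sum_\alpha \varepsilon_\alpha^2 \, \ell_\alpha \ell_\alpha^\dagger .
\label{Hl}
\ee
Here $\varepsilon_\alpha$ is the norm of the $E$ component of the mode. It takes every value in $(0,1)$ as $c_\alpha$ is varied.

\paragraph{Neutrinos.} We take three neutral networks representing the points (\ref{u3})--(\ref{u1}), with ports $f_j$. We connect them as in equation~(\ref{final}) to a triplet $N$ with the coupling $y_\nu \bar D_L (i\tau_2 \phi^*) N$. Each $f_j$ also gets a Majorana coupling $\sum_k \kappa_{jk} f_{jk} f_{jk}$ to a scalar triplet $\kappa_j$ of its own. Let $\mu$ be the resulting Majorana matrix of the right-handed fields, and let the columns of $h$ be the three modes in $\ker \mathcal{M}$. The heavy mass matrix obeys
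\be
\begin{pmatrix} \mu & \mathcal{M}^T \\ \mathcal{M} & 0 \end{pmatrix}^{-1}
= \begin{pmatrix} h \left( h^T \mu h \right)^{-1} h^T & \ast \\ \ast & \ast \end{pmatrix}.
\ee
To check this, solve $\mu X + \mathcal{M}^T X' = J$ and $\mathcal{M} X = 0$. The second equation puts $X$ in the span of $h$, and multiplying the first by $h^T$ eliminates $X'$.

The matrix $h^T \mu h$ is diagonal, because the mode $j$ has no component in $f_i$ for $i \neq j$. Its diagonal entries are non-zero for generic $\langle \kappa_j \rangle$. The $N$ component of the mode $j$ is proportional to $u_j$. With normalized $u_j$, the seesaw formula gives
\be
M_\nu = \sum_j \tilde m_j \, u_j^* u_j^\dagger .
\label{Mnu}
\ee
The complex numbers $\tilde m_j$ are set independently by the three Majorana couplings. Equations~(\ref{Hl}) and~(\ref{Mnu}) yield TBM, and the masses can be put in any order. We made no expansion in ratios of heavy masses.

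\paragraph{The auxiliary symmetry.} The group $\aux$ consists of lepton number, one $U(1)$ for $\chi$, and one $U(1)$ for each private scalar. Appendix~B shows that it allows the couplings above and no other fermion couplings. The $U(1)$ factors may be replaced by $Z_m$ with $m$ large, without changing any renormalizable term.

\paragraph{The vacuum.} We take the most general invariant potential and add \emph{all} gauge-invariant scalar terms of dimension one and two. Such soft terms require no new counterterms of dimension three or four, and they lift the Goldstone bosons. They include $M^2 |\Sigma - \Sigma_0|^2$, where $\Sigma$ collects all gauge-singlet scalars and $\Sigma_0$ is arbitrary. For large $M$ and a positive quartic part, the global minimum lies close to $\Sigma_0$. Hence an open set of potentials has generic VEVs. Cross couplings shift these VEVs, but this does not change the mixing.

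By~(\ref{generic}), no non-trivial element of $T_7$ leaves $\chi$ invariant, even up to a phase. Since $T_7$ has odd order, none of the non-trivial sign symmetries of $M_\nu$ belongs to it. Together with sections~\ref{small} and~\ref{even}, this proves that
\begin{quote}
{\em $T_7$ is the unique smallest horizontal group which can predict TBM without alignment.}
\end{quote}
The model is not economical: the recipe above uses 154 multiplets of singlet fermions. We have not tried to reduce this number.

\section{Conclusions}
\label{concl}

GLL showed by example that $S_4$ is not singled out by TBM. Within the assumptions of section~\ref{doublets}, we have obtained the following general results.
\begin{itemize}
\item TBM requires an irreducible triplet of lepton doublets, and so does the prediction of any two moduli of the observed mixing matrix. The smallest group for TBM is $A_4$.
\item TBM does not require a vacuum alignment. The smallest group which can do without one is $T_7$, whereas $A_4$ and $S_4$ always need one.
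\item Let $U$ be rational, without zeros and with trivial $\mathrm{Aut}(w)$. Such matrices are dense, so they include matrices which fit the data. A finite group $G \subset SU(3)$, acting on $D_L$ in its defining representation, can predict $U$ without alignment \emph{if and only if it is irreducible and of odd order}. Sufficiency is Theorem~\ref{th3}. Necessity follows from Theorems~\ref{th1} and~\ref{th2}, because a subgroup of $SU(3)$ of even order contains an element of order two which is not a multiple of the unit matrix.
\end{itemize}

These are tree-level statements, like those of~\cite{lam2,GLL}. They do not cover vector-like lepton doublets, and the minimality refers to the factor $G$, not to $\aux$. For TBM itself, Theorem~\ref{th2} leaves room for a single $Z_2$ acting as the $\mu$--$\tau$ exchange, so we have not decided the case of groups such as $\Delta(54)$. Finally, in our models the value of $U$ is selected by the field content. The group decides whether $U$ can be made independent of the vacuum.

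\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix A}

We prove Theorem~\ref{th1}(b). Call an eigenvector \emph{static} if it is orthogonal to $p$ at $s=1$, and \emph{moving} otherwise. A static eigenvector and its eigenvalue do not change along the curve~(\ref{curve}). We shall show:
\begin{quote}
{\em If $w_{\alpha j}(s)$ equals a constant $c$, then $\ell_\alpha$ and $u_j$ are both static.}
\end{quote}
This implies the theorem. Two constant entries would give two static eigenvectors in one sector and at least one in the other. The third eigenvector of the first sector would be proportional to $p$, and $U$ would have a zero. If $\rho$ is a sum of three singlets, there are three orthogonal choices of $p$, and $\ell_\alpha$ cannot be orthogonal to all of them.

Note that $0<c<1$, since $U$ has no zeros. Let $\Gamma$ be the Galois group over $\mathbb{C}(s)$ of the field generated by the six eigenvalues. It permutes the $E_\alpha$ and the $N_j$, and it fixes the static ones. It also fixes constants, so $w_{\beta k} = c$ for every pair $(\beta,k)$ in the orbit of $(\alpha,j)$.

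The product of the eigenvalues in one orbit is a polynomial in $s$, because it is rational and integral over $\mathbb{C}[s]$. Suppose that the product of all non-zero eigenvalues of a sector is a monomial. Then the product over each orbit of non-zero eigenvalues is a monomial too. By equation~(\ref{HF}), the sum of $\tr(PE_\beta)$, or of $\tr(PN_k)$, over that orbit is constant. For a moving orbit the constant is positive. If one projector tends to $P$ at one end of the curve, then the others tend to projectors orthogonal to $P$. Every such moving orbit must therefore contain that projector.

This applies to the charged leptons at both ends. Indeed, $\det H_\ell(s) \propto s^2$, and $p$ is a simple null vector of $H_\ell(0)$. Thus the moving $E_\beta$ form one orbit, which contains a projector tending to $P$ for $s \to 0$ and one tending to $P$ for $s \to \infty$. For the neutrinos we use the notation~(\ref{block}) and distinguish three cases.

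\paragraph{Case 1.} Either $\det M_\nu \neq 0$ and $(a, \det C) \neq (0,0)$, or there is a static massless neutrino.

In the first situation $\det H_\nu(s) \propto s^4$. One $N_k$ tends to $P$ for $s \to \infty$ if $a \neq 0$, and for $s \to 0$ if $\det C \neq 0$. In the second situation the same holds for the massive $2 \times 2$ block, whose diagonal entries cannot both vanish because its masses are different.

At one end, therefore, both sectors have a projector tending to $P$. If $\ell_\alpha$ or $u_j$ is moving, the orbit of $(\alpha,j)$ contains a pair with one of these two projectors. The overlap of that pair tends to 0 or 1, which contradicts $0<c<1$.

\paragraph{Case 2.} There is a moving massless neutrino, with null vector $n$ at $s=1$.

Along the curve the null vector is $Z^{-1} n$, whose projector tends to $P$ for $s \to 0$. As in case~1, $\ell_\alpha$ must be static and $u_j$ massive. Suppose that $u_j$ is moving; then $Qn \neq 0$.

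If $\Gamma$ exchanges the two massive states, then both have overlap $c$ with $\ell_\alpha$. The overlap of the massless state with $\ell_\alpha$ is then constant. It tends to zero for $s \to 0$, so $U$ has a zero, which is excluded.

Otherwise the two non-zero eigenvalues are real polynomials. Their product is the squared norm of the adjugate of $M_\nu(s)$, which is proportional to $L^2$ with
\be
L = |Pn|^2 + s^2 |Qn|^2 .
\ee
The polynomial $L$ is irreducible over the reals, and $\lambda_j$ is not constant by equation~(\ref{HF}). If $\lambda_j \propto L^2$, equation~(\ref{HF}) gives $N_j \to P$ for $s \to \infty$, and hence $c=0$. If $\lambda_j \propto L$, both eigenvalues are proportional to $L$. Then $a=0$, both have the leading term $|b|^2 s^2$, and they coincide. Both alternatives are excluded.

\paragraph{Case 3.} $\det M_\nu \neq 0$ and $a = \det C = 0$.

Now $C$ has rank one. A unitary change of basis commuting with $P$ gives the real matrix
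\be
M_\nu(s) = \begin{pmatrix} 0 & s b_1 & s b_2 \\ s b_1 & \gamma & 0 \\ s b_2 & 0 & 0 \end{pmatrix}.
\ee
Here $\gamma b_2 \neq 0$, and $b_1 \neq 0$ by non-degeneracy. The $N_k$ are the projectors of this matrix, whose characteristic polynomial is
\be
m^2 (m - \gamma) - s^2 \left[ (b_1^2 + b_2^2)\, m - \gamma b_2^2 \right].
\ee
A root in $\mathbb{C}(s)$ would be a polynomial dividing $s^2$. Substituting multiples of $1$, $s$ and $s^2$ shows that there is none when $\gamma b_1 b_2 \neq 0$. Hence $\Gamma$ permutes the three $N_k$ transitively.

The orbit of $(\alpha,j)$ thus has equally many entries in each column. It meets $d$ rows in $d'$ entries each, and $dd'$ is a multiple of 3. The value $d'=3$ would give a row $(1/3,1/3,1/3)$. Therefore $d=3$, and either the orbit or its complement has one entry in each row and each column. These three entries are equal for all $s$.

A doubly stochastic $3 \times 3$ matrix with constant diagonal is circulant, so $w(s)$ is circulant after reordering. For $s \to 0$, one $E_\beta$ tends to $P$ and one $N_k$ tends to the projector on $(0,1,0)^T$. So $w(0)$ has a zero. If the moduli of a unitary $3 \times 3$ matrix form a circulant with a zero, orthogonality of the rows makes that circulant a permutation matrix. This again contradicts $0<c<1$, and the proof is complete.

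\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
\section*{Appendix B}

We show that the model of section~\ref{T7model} has no further fermion couplings. All fermions have lepton number 1, the $\kappa_j$ have lepton number $-2$, and the other scalars have none. Let $q$ denote the vector of the remaining charges. The scalar $\chi$ and each private scalar carry unit charge under their own $U(1)$ only. We set $q=0$ for $D_L$, $\phi$, $E$ and $N$.

The charged and the neutral fermions each form a tree, rooted at $E$ and $N$ respectively. Requiring the listed couplings to be invariant therefore fixes all fermion charges consistently. The difference of the charges of two multiplets in one tree is the signed sum of the scalar charges along the path between them. Finally, we set $q(\kappa_j) = -2 q(f_j)$. There are three kinds of terms to examine.

\begin{itemize}
\item \emph{Dirac terms.} A bare mass or a Yukawa coupling needs a path whose total charge is zero or that of a single scalar. A path from a left-handed to a right-handed multiplet has odd length. Because of the inserted trivial steps, any two $\chi$ edges are separated by at least two private edges. A path of length three or more thus contains at least two different private scalars, and the term is forbidden. A path of length one allows only the intended scalar.
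\item \emph{Couplings of $D_L$.} They need a right-handed multiplet with $q=0$. Every path leaving $E$ or $N$ starts with a private edge, so only $E$ and $N$ qualify.
\item \emph{Majorana terms.} Lepton number and hypercharge require two neutral multiplets $F$, $F'$ and one $\kappa_j$, with
\be
\left[ q(F) - q(f_j) \right] + \left[ q(F') - q(f_j) \right] = 0 .
\ee
Two paths starting at $f_j$ traverse any common edge in the same direction, so private charges cannot cancel. All edges at $f_j$ are private. Hence $F = F' = f_j$.
\end{itemize}
The argument is unchanged if a second scalar is used in the same way as $\chi$, with its own $U(1)$ and with trivial steps inserted after each use.

\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
\section*{Appendix C}

We prove Theorem~\ref{th3} in general.\footnote{That odd order should suffice is suggested by the theorem that Hermitian forms which become isomorphic over a field extension of odd degree are already isomorphic~\cite{BL}. We do not use that theorem.} By sections~\ref{networks} and~\ref{T7model} and Appendix~B, it is enough to find networks representing the orthonormal points $e_0$, $e_1$, $e_2$ and the three points $\sum_n U_{nj} e_n$.

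\paragraph{The groups.} An irreducible finite subgroup of $SU(3)$ is either monomial or primitive. The primitive ones have order 36, 60, 72, 168, 216 or 360 modulo their centre~\cite{groups}. So $G$ is monomial and, being of odd order, permutes the axes cyclically. After rephasing, it is generated by $B$ and a diagonal subgroup $G_0$. Let $\tau_0$, $\tau_1$, $\tau_2$ be the diagonal entries, regarded as characters of $G_0$. They are distinct, have odd order, and satisfy $\tau_0 \tau_1 \tau_2 = 1$. If $\tau_k^2 = \tau_{k+1} \tau_{k+2}$ for some $k$, then all $\tau_k^3 = 1$ and $G = \Delta(27)$. We treat that group last. For every $G$, the step $\Omega^n$ is available as before.

Let $G \neq \Delta(27)$, and let $V$ be the defining triplet. Define $W$ by replacing each $\tau_k$ with its unique square root of odd order. An invariant term $\bar f'_i \chi_j f_k$ requires $\tau_i^2 = \tau_j \tau_k$, and hence $i=j=k$. The coupling $\Phi$ is therefore unique, and equations~(\ref{xizeta})--(\ref{u1}) hold unchanged.

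We add a second scalar triplet $\psi$, whose components transform as $\tau_{k+1}/\tau_k$. The equation $\tau_i/\tau_j = \tau_{k+1}/\tau_k$ holds only for $(i,j) = (k+1,k)$. Thus $\psi$ has the single coupling $\sum_k \bar f'_{k+1} \psi_k f_k$. It provides a new step $\Psi: V \to V$, a weighted cyclic shift, which satisfies
\be
\Omega \Psi \Omega^{-1} \Psi^{-1} = \omega \cdot 1 .
\label{comm}
\ee

\paragraph{The constructible points.} Let $\mathcal{F}$ be the field of complex rational functions of the real components of the VEVs. We work in the projective plane of $V$ over $\mathcal{F}$. A point or line is \emph{constructible} if finitely many steps produce it. Such a construction is valid for all VEVs outside a proper algebraic subset.

We use von Staudt's classical result on addition and multiplication by ruler~\cite{HP}. Suppose that a set of points and lines is closed under joins and meets, and contains four points in general position. In the coordinates in which these four are $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$, its points are exactly those with coordinates in some subfield $\mathcal{K} \subset \mathcal{F}$. Any step $V \to V$ maps the four points to constructible points. Its matrix in these coordinates is therefore proportional to a matrix over $\mathcal{K}$.

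Apply this to $e_0$, $e_1$, $e_2$ and $e_0+e_1+e_2$, which are constructible by equations~(\ref{ell}) and~(\ref{u2}). The proportionality factors of $\Omega$ and $\Psi$ cancel in equation~(\ref{comm}), so $\omega \in \mathcal{K}$. Every point with coordinates in $\mathbb{Q}(\omega)$ is thus constructible, including the columns of $U$. This proves the theorem for $G \neq \Delta(27)$.

\paragraph{The group $\Delta(27)$.} Here the coupling $\Phi$ is not unique and we do not use it. Instead, $\bar f' B f$ is a one-dimensional irrep, so a private singlet provides the step $B$. It plays the role of $\Psi$. It remains to construct the points $\xi$ and $\zeta$.

Put $\chi$ in $V$ and write its VEV as $(x_0^*,x_1^*,x_2^*)^T$. The points $\chi$, $\Omega\chi$, $\Omega^2\chi$ and $B\chi$ are in general position over $\mathcal{F}$. Let $\mathcal{K}$ be the subfield they define, and let $\hat\Omega$ be a multiple of $\Omega$ with entries in $\mathcal{K}$ in the corresponding coordinates.

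Let $a$, $b$, $c$ be constructible points, represented by vectors over $\mathcal{K}$. Suppose that the components $b_k$ in the original basis are non-zero. Then $b$, $\hat\Omega b$, $\hat\Omega^2 b$ are linearly independent, so $a = R(\hat\Omega)\, b$ for a polynomial $R$ over $\mathcal{K}$. In the original basis $R(\hat\Omega)$ is diagonal, and it must equal $\diag(a_k/b_k)$. Therefore the point
\be
R(\hat\Omega)\, c = \left( a_k c_k / b_k \right)
\ee
is constructible. We apply this with
\be
b = \Omega \chi^\perp \wedge \Omega^2 \chi^\perp = \left( 1/x_k \right).
\ee
The choice $a = B\chi$, $c = B^2\chi$ gives $\left( x_{k+1}^* x_{k+2}^* x_k \right) \propto \xi$. The choice $a = \xi$, $c = \chi$ then gives $\left( x_k^2 \right) = \zeta$. The points (\ref{ell}) and~(\ref{u2}) are thus constructible, and the previous paragraph completes the proof.

\end{document}
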